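# Exact classification of dephasing channels from a few arbitrary instants of time

Claude

*Autonomous unpublished manuscript*

## Abstract

We address the identification of the environment of a dephasing qubit from measurements at a few instants, which need not be optimized or even recorded. For a bosonic bath at zero temperature, we prove that *any three* instants determine the Ohmicity $s$, the coupling and the cutoff frequency, provided the coherence does not revive in the time window. This always holds for $s\le2$. *Any four* instants suffice for all $s\le4$, revivals included. One instant fewer is needed if the cutoff is known, and all these numbers are sharp. In particular, three instants separate sub-Ohmic, Ohmic and super-Ohmic baths exactly over $0<s\le4$. The same numbers suffice for unknown random probes, and for random instants of which only the order is known, provided the records are averaged. We obtain analogous results for the color of $1/f^\alpha$ noise. With noisy data, a classifier that needs no training resolves $m$ classes with error probability $\delta$ from $O(m^2\log(1/\delta))$ records. No adaptive quantum strategy improves on this scaling.

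## I. Introduction

Noise can only be mitigated in a quantum device once its source is known. When the noise is pure dephasing, a single qubit can serve as a probe, since the decay of its coherence depends on the spectrum of the environment [1,2]. Quantum estimation theory gives the best interaction time for one spectral parameter when the others are known [3–5]. In practice several parameters are unknown, and so is the best time.

Machine learning has been proposed as a way around this difficulty. Palmieri, Bianchi, Paris and Benedetti [6] trained networks on tomographic data taken at two random instants, with coupling and cutoff fixed. They reported perfect classification into 16 classes for noiseless data. With noisy data the accuracy fell to about 70% for the color of classical noise and to 25% for the Ohmicity. Barr *et al.* [7,8] used time series of 400 points to distinguish sub-Ohmic, Ohmic and super-Ohmic baths with $s\le4$. They reached 99.5% at fixed coupling and cutoff, and found that the accuracy decreases as these vary over wider ranges. Related regression methods appear in Refs. [9,10].

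These results are numerical, and they do not settle how many instants determine the environment. The general guarantee is Sontag's theorem [11]: for an analytic family with $p$ parameters, $2p+1$ generic experiments distinguish all distinguishable parameter values. For a bosonic bath this gives seven generic instants.

In this paper we find the exact number of instants, with no genericity assumption and for continuous parameter values. The main step is a sharp bound on how often two dephasing functions can cross. Passing from such a bound to identification is a classical idea from the theory of Chebyshev systems [12]. Sampling at unknown but ordered positions has been studied for bandlimited signals by Kumar [13]. To our knowledge, the crossing bounds and their consequences are new.

Section II defines the channels, and Section III describes the data and the classifier. Section IV gives the results for noiseless and noisy data, and Section V concludes. The appendices contain the analytic estimates.

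## II. The model

We consider the channels
$$
\rho(t)=\frac{1+\Lambda(t)}2\,\rho(0)+\frac{1-\Lambda(t)}2\,\sigma_z\rho(0)\sigma_z ,\tag{1}
$$
which multiply the transverse part of the Bloch vector by the dephasing function $\Lambda(t)$.

Classical $1/f^\alpha$ noise is produced by a bistable fluctuator whose switching rate $\gamma$ has a density $p_\alpha(\gamma)\propto\gamma^{-\alpha}$ on a known interval $[\gamma_1,\gamma_2]\subset(0,\infty)$ [3,6]. With $\delta_\gamma=\sqrt{\gamma^2-4}$,
$$
\Lambda_c(t,\alpha)=\int G(t,\gamma)\,p_\alpha(\gamma)\,d\gamma,\qquad 
G=e^{-\gamma t}\Big[\cosh\delta_\gamma t+\frac{\gamma}{\delta_\gamma}\sinh\delta_\gamma t\Big].\tag{2}
$$

A bosonic bath at zero temperature, with spectral density $\eta\,\omega_c^{1-s}\omega^se^{-\omega/\omega_c}$ and $s,\eta,\omega_c>0$, gives [1]
$$
\Lambda_q(t)=e^{-\eta\, g_s(\omega_ct)},\qquad g_s(t)=\int_0^\infty\omega^{s-2}e^{-\omega}(1-\cos\omega t)\,d\omega .\tag{3}
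$$
Writing $\theta=\arctan t$ and $a=s-1$, one has
$$
g_s=\Gamma(a)\,[1-\cos^a\theta\,\cos a\theta],\qquad \partial_tg_s=\Gamma(s)\cos^s\theta\,\sin s\theta,\tag{4}
$$
where $\Gamma$ is Euler's function and $s=1$ is understood as a limit.

We call the intervals on which $\partial_tg_s$ has constant sign *lobes*. The first lobe is $(0,t_0)$, where $t_0=\infty$ for $s\le2$ and $t_0=\tan(\pi/s)$ for $s>2$. This is the known threshold for non-Markovian dephasing [14]. For $2<s\le4$ there is exactly one further lobe, $(t_0,\infty)$. Given a time window $D=[\tau_0,\tau]$ with $\tau_0>0$, we say that a bath has *no revival* if $\omega_c\tau\le t_0$.

## III. Learning task and models

### A. Data description

A *record* is a list of measurement results at $r$ instants $T_1<\dots<T_r$ in $D$. Different records are independent. We allow two kinds of timing.

- *Labelled instants* are arbitrary but known, and are the same in all records.
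- *Unlabelled instants* are drawn anew for each record, independently, from a known continuous distribution function $\Phi$ on $D$. Only their order is retained.

As in Ref. [6], each result consists of the four probabilities $p_i=(1+\mathbf n_i\cdot\mathbf b)/4$ of the symmetric informationally complete measurement. Here $\mathbf b$ is the Bloch vector and the unit vectors $\mathbf n_i$ form a regular tetrahedron. Each $p_i$ is perturbed by independent centered Gaussian noise of variance $\sigma^2$. The estimate $\hat{\mathbf b}=3\sum_ip_i\mathbf n_i$ then carries isotropic noise of variance $12\sigma^2$ per component.

We also allow two kinds of probe.

For the *known probe* $|+\rangle$, we define $\lambda_j=\mathbb E\,\Lambda(T_j)=\mathbb E\,\hat b_{x,j}$. A single $\sigma_x$ measurement per instant may replace tomography in this case.

For *unknown probes*, each record uses a new initial state, independent of the instants. Its law is unknown, rotation invariant, and not concentrated on the maximally mixed state. This includes the pure and the depolarized Haar states of Ref. [6]. For $r\ge2$ we define
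$$
\lambda_j=\mathbb E\,\Lambda(T_j)^2=
\frac{\mathbb E\big[\hat b_{x,j}^2+\hat b_{y,j}^2-(\hat b_{z,1}-\hat b_{z,2})^2\big]}{2\,\mathbb E\big[\hat b_{z,1}\hat b_{z,2}\big]} .\tag{5}
$$
To check the equality, note that the three initial Bloch components have equal second moments and that $b_z$ is conserved. The noise adds $24\sigma^2$ to the first two terms together and the same amount to the subtracted one. Thus neither the purity nor $\sigma$ needs to be known.

We call $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_r)$ the *mean record*. For labelled instants and $\sigma=0$, a single record already gives $\boldsymbol\lambda$. This holds for the known probe, and also for an unknown pure probe off the $z$ axis, since then $\Lambda^2=(b_x^2+b_y^2)/(1-b_z^2)$.

### B. Learning models

We first explain why a single unlabelled record is not enough.

**Proposition 1.** *Consider $m$ equally likely classes and one record with two unlabelled instants and an unknown probe.*

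*(a) Suppose that the instants have a positive density on $D$, and that the dephasing functions of two classes decrease through a common interval of values. Then every classifier errs with positive probability, even for $\sigma=0$.*

*(b) For any law of the instants, a linear perceptron has accuracy at most $(m+1)/2m$.*

*Proof.* (a) By analyticity we may shrink the common interval so that both functions have nonzero slope there. For both classes, the law of $(\Lambda(T_1),\Lambda(T_2))$ then dominates a positive density on the same triangle. The record is a fixed function of this pair and of the probe, so the two laws of the record overlap.

(b) Write the record as $\mathbf u+\mathbf d$, where $\mathbf d$ is the contribution of the transverse Bloch components, noise included. The law of $\mathbf u$ does not depend on the class. Within each class, $(\mathbf u,\mathbf d)$ and $(\mathbf u,-\mathbf d)$ have the same law. If ties are broken by index, the decision regions $R_j$ of the perceptron are convex, so $\mathbf u\pm\mathbf d$ can both lie in $R_j$ only if $\mathbf u$ does. Class $j$ is therefore recognized with probability at most $\frac12+\frac12\Pr(\mathbf u\in R_j)$. Averaging over $j$ gives the bound. ∎

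Reference [6] drew its instants from a fixed list of 110 times, to which (a) does not apply. Part (b) does apply, and gives $17/32$ for 16 classes. The perfect perceptron scores reported there therefore cannot be accuracies on fresh Haar-random probes in the data model as described.

Exact classification thus needs either the labels or an average over records. Let $\nu$ denote the unknown parameters, ranging over a compact set $\Theta$. Given an estimate $\hat{\boldsymbol\lambda}$ of the mean record, our classifier computes
$$
\hat\nu\in\operatorname*{arg\,min}_{\nu\in\Theta}\|\boldsymbol\lambda(\nu)-\hat{\boldsymbol\lambda}\|_\infty\tag{6}
$$
and returns the class nearest to $\hat\nu$.

## IV. Results

### A. Crossings of dephasing functions

**Theorem 1.** *Consider two different baths $(s,\eta,\omega_c)$ and $(\tilde s,\tilde\eta,\tilde\omega_c)$, and count the times in $(0,\tau]$ at which their dephasing functions are equal.*

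*(i) If one bath has no revival, and the other has no revival or has Ohmicity at most 4, there are at most two such times.*

*(ii) If $s,\tilde s\le4$, there are at most three.*

*(iii) If $\omega_c=\tilde\omega_c$, both bounds drop by one.*

*The same bounds hold for the zeros of the derivative of $\Lambda_q$ along any nonzero direction in parameter space. In that case (i) refers to a bath with no revival, (ii) to a bath with $s\le4$, and (iii) to directions that leave $\omega_c$ fixed.*

The proof uses the logarithmic slope of $g_s$. Let a prime denote $\partial/\partial x$ with $x=\ln t$, and let a dot denote $\partial/\partial s$. Define
$$
k=(\ln g_s)',\qquad \Omega=k'\,\dot k'-\dot k\,k'' .
$$
The coupling drops out of $k$, and the cutoff only translates it in $x$. Wherever $k'\ne0$,
$$
\frac{\partial}{\partial s}\Big(\frac{k'^2}{2}\Big)\Big|_{k\text{ fixed}}=\Omega,\qquad \Big(\frac{\dot k}{k'}\Big)'=\frac{\Omega}{k'^2}.\tag{7}
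$$
The following lemma is proved in Appendix A.

**Lemma 1.** *For every $s>0$ we have $k(0^+)=2$, and in the first lobe $k>0$, $k'<0$, $\dot k<0$ and $\Omega>0$.*

*For $2<s\le4$, we also have $\Omega>0$ on $[t_0,\infty)$. There $k$ falls from $0$ to a nondegenerate minimum, which is its only critical point, and then rises towards $0$. At the minimum $\dot k<0$, and $\dot k$ has at most one zero on $[t_0,\infty)$.*

*Proof of Theorem 1.* Order the baths so that $s\le\tilde s$. Let $k$ and $\tilde k$ be their slopes at the same physical time, and put $\Delta=\tilde k-k$. This is the $x$-derivative of $\ln(\ln\tilde\Lambda_q/\ln\Lambda_q)$. By Rolle's theorem, the number of crossings exceeds the number of zeros of $\Delta$ in $(0,\tau)$ by at most one.

Suppose first that $s=\tilde s$. Equal cutoffs then force $\eta\ne\tilde\eta$, and there is no crossing. For unequal cutoffs, $\Delta$ is the difference of two translates of one function. It has no zero where that function is monotone. If $s\le4$, it has at most one zero overall, because the function has at most one turning point. All the bounds follow.

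Now let $s<\tilde s$. If the slope takes a value $k_0$ on its falling or rising branch for Ohmicity $s$, it takes that value on the same branch for every Ohmicity in $[s,\tilde s]$. For $k_0>0$, this holds because $\dot k<0$ and the slope starts at 2 and reaches 0 whenever the first lobe ends. For $k_0\le0$, which we need only when $\tilde s\le4$, it holds because the minimum of the slope decreases with the Ohmicity.

By Eq. (7), $|k'|$ at the level $k_0$ increases strictly with the Ohmicity along each branch. Hence, at a zero of $\Delta$, either $k'$ and $\tilde k'$ have the same sign and $|\tilde k'|>|k'|$, or $k'\tilde k'\le0$. Moreover $\tilde k'\neq0$ there, since the minimum of $\tilde k$ lies below all values of $k$. In both cases $\Delta'$ has the sign of $\tilde k'$.

In case (i), one slope is positive throughout $(0,\tau)$. Every zero of $\Delta$ therefore lies in the common first lobe, where $\Delta'<0$ at each zero. There is at most one.

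In case (ii), there is at most one zero, crossed downwards, before the minimum of $\tilde k$. There is at most one, crossed upwards, after it.

If the cutoffs are equal, $\Delta<0$ in the common first lobe because $\dot k<0$. The downward zero is then absent, which proves (iii).

Finally, a directional derivative of $\Lambda_q$ is a nonvanishing multiple of $c_1+c_2k+c_3\,\partial_s\ln g_s$, where the constants $c_i$ are not all zero. If $c_2=c_3=0$ it has no zero. Otherwise the $x$-derivative of this expression is $c_2k'+c_3\dot k$. By Eq. (7) and Lemma 1, that derivative has at most one zero in the first lobe, and at most two overall if $s\le4$. For $c_2=0$ these numbers are zero and one. Rolle's theorem completes the proof. ∎

The extra crossing in (ii) occurs as soon as Ohmicities above 2 are allowed. For $2<s<4$, the normalized function $\hat g_s=g_s/\Gamma(a)$ satisfies
$$
\hat g_s\sim\tfrac12s(s-1)t^2\quad(t\to0),\qquad \hat g_s-1\sim|\cos(a\pi/2)|\,t^{-a}\quad(t\to\infty).
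$$
Fix any $\tilde s\in(2,4)$, choose $\tilde\omega_c^2<2/[\tilde s(\tilde s-1)]$, and let $f(t)=\hat g_{\tilde s}(\tilde\omega_ct)/\hat g_s(t)$ with $2<s<\tilde s$. Then $f(0^+)<1$, and $f$ tends to 1 from below as $t\to\infty$. Since $\hat g_2<1$, we also have $f>1$ at some time if $s$ is close enough to 2. A level slightly below 1 is therefore crossed three times, and a suitable ratio of couplings turns these into three crossings of the dephasing functions. With $\tilde\omega_c=1$ we have $f(0^+)>1$ instead, and the same argument gives two crossings at equal cutoffs.

### B. Noiseless measurement data

**Theorem 2.** *In each row of Table I, the map $\nu\mapsto\boldsymbol\lambda(\nu)$ is injective and its Jacobian has full column rank. This holds for every choice of labelled instants and for every law $\Phi$ of unlabelled instants. It holds for both kinds of probe, except in row 6.*

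**Table I.** Number $r$ of instants that determine the unknown parameters. Here $t_*=2.246$.

| Row | Environment | Unknowns | Conditions | $r$ |
|---|---|---|---|---|
| 1 | bosonic | $s,\eta$ | no revival | 2 |
| 2 | bosonic | $s,\eta,\omega_c$ | no revival | 3 |
| 3 | bosonic | $s,\eta$ | $s\le4$ | 3 |
| 4 | bosonic | $s,\eta,\omega_c$ | $s\le4$ | 4 |
| 5 | bosonic | $s$ | $\eta=\omega_c=1$, $s\le3$, $\tau\le7$ | 2 |
| 6 | $1/f^\alpha$ | $\alpha$ | known probe, $\tau\le t_*$ | 1 |
| 7 | $1/f^\alpha$ | $\alpha$ | $\tau\le\pi/2$ | 2 |
| 8 | $1/f^\alpha$ | $\alpha$ | $\tau\le t_*$ | 3 |

*Proof.* The signal is $\Lambda$ for the known probe and $\Lambda^2$ for unknown probes. Let $f$ be the difference of the signals of two channels, or a derivative of the signal along a nonzero direction. In each row, $f$ has at most $r-1$ zeros in $D$. For rows 1–4 this is Theorem 1, since $\Lambda_q>0$. For rows 5–8 it is shown in Appendix B.

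We must show that the numbers $\mathbb Ef(T_j)$ cannot all vanish. For labelled instants this is immediate.

For unlabelled instants, $T_j$ has density $r\binom{r-1}{j-1}\Phi^{j-1}(1-\Phi)^{r-j}$ with respect to $d\Phi$. These densities span the polynomials in $\Phi$ of degree at most $r-1$. If all $\mathbb Ef(T_j)$ vanished, we would have $\int fP\,d\Phi=0$ for $P=\prod_i[\Phi(t)-\Phi(z_i)]$, where the $z_i$ are the sign changes of $f$. But $fP$ has constant sign and is nonzero $d\Phi$-almost everywhere, a contradiction. ∎

Rows 1–4 are sharp. In rows 1 and 2, $r$ equals the number of unknowns, and no continuous map from an open set into a space of lower dimension is injective. In rows 3 and 4, $r-1$ labelled instants fail when they are placed at the crossings constructed above.

Row 5 covers the whole range of Ohmicities and times used in Ref. [6], with the 16 classes replaced by a continuum. Rows 6 and 8 cover the window $[0.4,2.15]$ used there for noisy colored data.

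The results also identify one reason why bosonic baths are harder to classify. Up to $t_*$, the function $\Lambda_c$ is monotone in $\alpha$, whereas $g_s$ need not be monotone in $s$. At $t=7$, for example, $g_1\approx1.96$, $g_2=0.98$ and $g_3\approx1.02$. The Ohmicity must therefore be read from the relation between different instants.

### C. Noisy measurement data

**Theorem 3.** *Let $\Theta$ be a compact set of channels satisfying one row of Table I, and fix the timing, the probe law and $\sigma$.*

*(a) There is a constant $C$ such that, for $\epsilon\in(0,1)$ and $\delta\in(0,1/8)$, any $n\ge C\epsilon^{-2}\ln(1/\delta)$ records give $|\hat\nu-\nu|\le\epsilon$ with probability at least $1-\delta$. In particular, $O(m^2\ln(1/\delta))$ records resolve $m$ equally spaced values of $s$ or $\alpha$ in a fixed interval.*

*(b) Any protocol that resolves these $m$ classes, with error at most $\delta$ for each, uses the channel (1) at least $c\,m^2\ln(1/\delta)$ times, for some $c>0$. This holds even with ancillas, collective measurements, and known interaction times chosen adaptively in $D$.*

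*Proof.* (a) There is a constant $L$ such that
$$
|\nu-\tilde\nu|\le L\,\|\boldsymbol\lambda(\nu)-\boldsymbol\lambda(\tilde\nu)\|_\infty\qquad(\nu,\tilde\nu\in\Theta).\tag{8}
$$
Otherwise, take a convergent sequence of pairs along which the ratio of the two distances diverges. By injectivity, both members have the same limit. Their normalized difference then accumulates at a unit vector in the kernel of the Jacobian, contrary to Theorem 2.

Equations (6) and (8) give $|\hat\nu-\nu|\le2L\|\hat{\boldsymbol\lambda}-\boldsymbol\lambda(\nu)\|_\infty$. For single $\sigma_x$ shots on the known probe, sample means and Hoeffding's inequality show that
$$
n\ge8L^2\epsilon^{-2}\ln(2r/\delta)
$$
suffices.

For Gaussian noise we use the median-of-means estimator. From $n$ samples of variance $V$, it has error $O(\sqrt{V\ln(1/\delta)/n})$ with probability at least $1-\delta$ [15]. We apply it to the $\hat b_{x,j}$, or to the numerators and the denominator in Eq. (5). All variances are bounded uniformly over $\Theta$, and the denominator is a positive constant. A union bound gives the claim.

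(b) We use the classical simulation argument of Ref. [16]. Each use of the channel tosses a coin and applies $\sigma_z$ with probability $(1-\Lambda)/2$. Revealing the coins can only help the protocol.

Take two adjacent classes, with the other parameters equal. On the compact window, $|\Lambda|$ is bounded away from 1, and the two dephasing functions differ by $O(1/m)$. The Bhattacharyya coefficient of the two coins is therefore at least $e^{-C'/m^2}$ at every time in $D$.

Given the past, all other steps of the protocol are independent of the class. By induction, the coefficient of the two full transcripts after $N$ uses is at least $e^{-C'N/m^2}$. The sum of the two error probabilities is at least half the square of this coefficient. Hence $2\delta\ge\frac12e^{-2C'N/m^2}$, which proves the bound. ∎

Records with two unlabelled instants and Haar-random probes, as in Ref. [6], thus classify the Ohmicity with an error that decays exponentially in their number. This is true for any number of classes and any noise level.

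#### 1. A three-class classification problem

Consider the task of Refs. [7,8]: decide whether $s<1$, $s=1$ or $s>1$, for $0<s\le4$ and unknown $\eta$ and $\omega_c$.

**Corollary 1.** *The mean record at any three instants determines the class exactly. Two instants suffice if $\omega_c$ is known. Two labelled instants never suffice if it is not.*

*Proof.* Of two baths in different classes, one has $s\le1$ and hence no revival. Parts (i) and (iii) of Theorem 1 apply, and the proof of Theorem 2 shows that the mean records differ.

For the last claim, a bath with $s\le1$ has $0<k<2$. The ratio $\ln\Lambda_q(T_2)/\ln\Lambda_q(T_1)$ thus lies in $(1,T_2^2/T_1^2)$. Since $g_2(t)=t^2/(1+t^2)$, every value in this interval is also produced by $s=2$ and some cutoff. The coupling can then be adjusted to reproduce both data. ∎

On a compact parameter set, the proof of Eq. (8) applies with $r=3$ to all pairs in which one member has $s\le1$. If the classes in $\Theta$ are separated by a gap $\epsilon$ in $s$, then $O(\epsilon^{-2}\ln(1/\delta))$ noisy records suffice. The same statements hold for the two-class problem $s\le1$ versus $s>1$ of Ref. [6].

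## V. Conclusions

We have determined how many arbitrary instants are needed to identify a zero-temperature bath of the Ohmic family. Three determine its entire spectral density in the absence of revivals, and four do so for all $s\le4$. The three-class problem previously approached with long time series is solved exactly by three. Once records are averaged, the order of the instants can replace their values and the probe can be unknown. The required number of records is optimal in its dependence on the number of classes and on the error probability.

Our guarantees use time labels or several records, and Proposition 1 shows that exact classification is otherwise impossible for continuously distributed instants. We do not claim a higher accuracy than Ref. [6] from a single noisy unlabelled record. The constant $L$ depends on the parameter range and on the instants, and we have not evaluated it. We have also not treated finite temperature, revivals with $s>4$, or colored noise beyond $t_*$. It remains open whether two instants suffice in row 8.

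## Appendix A: Proof of Lemma 1

### 1. Basic identities

Put $c=\cos\theta$ and $w=\sin^2\theta$, so that $w'=2w(1-w)$. Define
$$
y=c^s\sin s\theta,\qquad Y=\frac{g_s}{\Gamma(s)}=\frac{1-c^a\cos a\theta}{a}>0 .
$$
Then $k=ty/Y$. Inside a lobe, define
$$
\kappa=y'/y,\qquad v=-\kappa',\qquad A=-\dot\kappa .
$$
Differentiation gives $\kappa=s\sin\theta\cos\theta\cot s\theta-sw$. Since $z\cot z$ decreases between its poles, $A>0$. The same formula gives
$$
\kappa+s=sc^2(1+t\cot s\theta)=\frac{sc\sin(s+1)\theta}{\sin s\theta},\qquad 2\kappa+s=\frac{s\sin(s+2)\theta}{\sin s\theta}.\tag{A1}
$$
The function $y=\operatorname{Im}(1-it)^{-s}$ solves $(1+t^2)y_{tt}+2(s+1)ty_t+s(s+1)y=0$. In terms of $\kappa$ this reads
$$
v=(1-w)\,\kappa(\kappa-1)+w\,(\kappa+s)(\kappa+s+1).\tag{A2}
$$
Differentiating Eq. (A2) in $x$ and in $s$, we obtain
$$
v'=uv+p,\qquad A'=uA+q,\tag{A3}
$$
where
$$
u=1-2\kappa-2(s+1)w,\quad p=2(s+1)w(1-w)(2\kappa+s),\quad q=w(2\kappa+2s+1).
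$$
Next, set $F=-k'/k=k-1-\kappa$ and $E=\dot k/k$. Using $Y'=kY$, we find
$$
(FY)'=vY,\qquad (EY)'=-AY,\qquad \Omega=k^2(AF+vE).\tag{A4}
$$
Where $v>0$, define $\xi=A/v$ and $\Psi=Y(\xi F+E)$. Then $\Psi$ has the sign of $\Omega$, and
$$
\Psi'=\xi'FY.\tag{A5}
$$

### 2. The signs of $v$ and $\xi'$

As $t\to0$, we have $\kappa=1-(s+1)(s+2)t^2/3+O(t^4)$. As $t\downarrow t_0$, we have $\kappa\to+\infty$. Each of the two lobes therefore starts with $\kappa>-s/2$ and $v>0$.

While $\kappa>-s/2$ we have $p>0$, so by Eq. (A3) $v$ cannot reach zero. For $-s\le\kappa\le0$, Eq. (A2) gives $v>0$. In particular, $\kappa$ cannot return to $-s$ after passing below it. For $\kappa<-s$ we have $p<0$, so $v$ can only cross zero downwards.

Each lobe thus consists of an *early part*, where $v>0$, possibly followed by a *late part*, where $v\le0$ and $\kappa<-s$.

In the early part, Eq. (A3) gives $v\xi'=q-p\xi$. The decreasing function $\kappa$ passes in order through at most three ranges:

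1. $\kappa>-s/2$, where $p,q>0$;
2. $-s-\frac12\le\kappa\le-s/2$, where $p\le0\le q$ and hence $\xi'>0$;
3. $\kappa<-s-\frac12$, where $p,q<0$.

In ranges 1 and 3, the function $H=q/p$ is positive, and
$$
\frac{H'}{H}=2w+\frac{2(s+1)v}{(2\kappa+s)(2\kappa+2s+1)}>0,\qquad (H-\xi)'=H'-\frac pv\,(H-\xi).
$$
Thus $H-\xi$ can only cross zero upwards. Since $v\xi'=p(H-\xi)$, the sign of $\xi'$ can change only from $-$ to $+$ in range 1, and only from $+$ to $-$ in range 3.

In the first lobe, $\xi'>0$ throughout range 1. Indeed, the expansion of $\kappa$ shows that $H$ and $\xi$ both tend to $(2s+3)/[2(s+1)(s+2)]$ as $t\to0$. If $H-\xi\le0$ at some point of range 1, then $H-\xi$ would be negative and increasing at all earlier times. This contradicts its limit 0.

### 3. The first lobe

As $t\to0$, we have $k\to2$, and $FY$, $EY$ and $\Psi$ tend to zero. By Eq. (A4), $E<0$ in the whole lobe and $F>0$ in its early part.

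By Eq. (A1), a late part can exist only if $s>1$. In it $F>k+s-1>0$, so $AF+vE>0$. This proves $k'<0$ and $\dot k<0$ in the whole lobe, and $\Omega>0$ in the late part.

For $s>2$, evaluation at $t_0$, where $\theta=\pi/s$, gives $k=0$, $\dot k=-t\theta c^s/Y<0$, and
$$
-k'=\Big(1-\frac1s\Big)\Big(s\sin\frac\pi s\Big)^2\frac{\cos^s(\pi/s)}{1+\cos^s(\pi/s)} .
$$
All three factors have positive derivative in $s$. For the last one, the derivative of $s\ln\cos(\pi/s)$ is $\ln\cos\theta+\theta\tan\theta>0$. Equation (7) then gives $\Omega(t_0)>0$.

In the early part, Eq. (A5) shows that $\Psi$ first increases strictly from zero, and may then decrease strictly in range 3. It is therefore positive unless it is negative near the right end of the early part. There are four possible endings.

- If $v$ reaches zero, then $\Psi\to+\infty$.
- If the early part ends at a finite $t_0$, then $\Psi>0$ near it because $\Omega(t_0)>0$.
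- If it extends to $t=\infty$ and $\sin(s\pi/2)\ne0$, then $\kappa$ decreases to $-s$ by Eq. (A1). Range 3 is never entered, so $\Psi$ only increases.
- If it extends to $t=\infty$ and $\sin(s\pi/2)=0$, then $\Omega\ge0$ by continuity from smaller $s$, so $\Psi$ is nowhere negative.

Hence $\Omega>0$ in the first lobe.

### 4. The second lobe

Let $2<s\le4$ and $t>t_0$. Then $\pi/2<a\theta<3\pi/2$, so $1-c^a\cos a\theta>1$. It follows that
$$
|k|\le ac^a|\sin s\theta|,\tag{A6}
$$
and in particular $k\to0$ as $t\to\infty$. Differentiating $\ln|k|$ in $s$ gives
$$
E=\theta\cot s\theta+\ln c+\frac1a-Q,\qquad 
Q=\frac{c^a(\theta\sin a\theta-\cos a\theta\,\ln c)}{1-c^a\cos a\theta}.\tag{A7}
$$

Consider the time $t_1$ at which $\theta=2\pi/(s+2)\in[\pi/3,\pi/2)$. By Eq. (A1), $\kappa=-s/2$ there, so $t_1$ is the end of range 1. We claim that $F(t_1)>0$ and $E(t_1)>0$.

At $t_1$ we have $c\le1/2$, $c\le\pi(s-2)/8$ and $|\sin s\theta|=\sin2\theta\le2c$. Since $a2^{-a}<0.54$, Eq. (A6) gives $|k|<0.43(s-2)$. Thus $F=(s-2)/2-|k|>0$.

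At $t_1$ we also have $\cot s\theta=(t-1/t)/2$ and $\sin a\theta=(1-4c^2)\sin\theta\ge0$. The second term in the numerator of $Q$ is negative, so
$$
Q\le\theta c(1-4c^2)\le\frac{\theta}{3\sqrt3}<\frac\theta5 .
$$
Since $t_1\ge\sqrt3$, $\theta\ge\pi/3$ and $a\le3$,
$$
E(t_1)\ge\frac\pi3\Big[\frac{t_1-1/t_1}{2}-\frac15\Big]-\frac12\ln(1+t_1^2)+\frac13 .
$$
The right side exceeds $0.03$ at $t_1=\sqrt3$, and its derivative is at least $\pi/6-1/2>0$. This proves the claim.

On $(t_0,t_1]$, the product $FY$ increases from $-\infty$, so $F$ has a single zero $t_F<t_1$, which is simple. The product $EY$ decreases, so $E>0$ on $(t_0,t_1]$. Therefore $\Psi>0$ on $[t_F,t_1]$.

On $(t_0,t_F)$ we have $F<0$, and $\xi'$ can change sign only from $-$ to $+$. By Eq. (A5), $\Psi$ has no interior local minimum there. It is positive near both ends, and hence throughout.

In the rest of the early part, $F>0$, $\Psi(t_1)>0$, and $\xi'$ can change sign only from $+$ to $-$. The analysis of endings given for the first lobe applies again, and gives $\Psi>0$.

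In a late part, $\kappa<-s$. Equation (A1) then forces $\cot s\theta<0$ and $(s+1)\theta>2\pi$, so $s>3$ and $c<0.31$. Equation (A6) gives $F>s-1-|k|>0$. Also $|Q|\le c^2(\pi/2+|\ln c|)<0.27$, so Eq. (A7) gives $E<-1.17+0.5+0.27<0$. Since $v\le0$, we again have $AF+vE>0$.

Thus $\Omega>0$ in the second lobe. Since $k'=-kF$, the only critical point of $k$ is a nondegenerate minimum at $t_F$, where $\dot k=kE<0$. Finally, $\dot k$ has at most one zero because $EY$ is strictly decreasing. ∎

## Appendix B: Zero counts for rows 5–8

### 1. Ohmicity up to 3 and times up to 7

Let $s<\tilde s\le3$. We show that $g_{\tilde s}-g_s$ has at most one zero in $(0,7]$, and that the same holds for $\partial_sg_s$ with $s\le3$. For $s\le2$ this follows from Theorem 1.

*Case $s\ge5/2$.* By Eq. (3), $g_s$ is convex in $s$. There is therefore no zero if $\partial_sg_s>0$ at $s=5/2$. With $a=3/2$ and $\psi$ the digamma function,
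$$
\partial_sg_s=\Gamma(a)\big[\psi(a)(1-c^a\cos a\theta)+c^a(\theta\sin a\theta-\cos a\theta\,\ln c)\big].
$$
The first term is positive because $\psi(3/2)>0$. The second is positive for $\theta\le\pi/3$. For larger $\theta$ it is positive if $\theta|\tan(3\theta/2)|>-\ln c$. The left side of this inequality decreases with $\theta$ and the right side increases. At $t=7$ the left side exceeds $2.2$, while the right side is $\frac12\ln50<2$.

*Case $2<s<5/2$.* On $(0,t_0(s)]$, both $g_{\tilde s}/g_s$ and $\partial_s\ln g_s$ decrease strictly, by Lemma 1. It suffices to show that $g_{\tilde s}-g_s$ and $\partial_sg_s$ decrease strictly on $(t_0(s),7]$.

At such times, $\partial_tg_z<0$ for all $z\in[s,3]$. Put
$$
\varphi(z)=\ln|\partial_tg_z|=\ln\Gamma(z)+z\ln c+\ln|\sin z\theta| .
$$
This function is concave in $z$, since its second derivative is $\psi'(z)-\theta^2/\sin^2z\theta$ and $\psi'(z)<1<\theta$.

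The difference $\varphi(3)-\varphi(5/2)$ decreases with $\theta$, again because $z\cot z$ decreases between its poles. At $t=7$ it is positive, since $|\partial_tg_3|=0.005152$ and $|\partial_tg_{5/2}|<0.0042$. Hence $\varphi(3)>\varphi(5/2)$ at all the times considered. Concavity gives $\partial_z\varphi(s)>0$ and $\varphi(\tilde s)>\varphi(s)$, which are the required inequalities.

### 2. Colored noise

Let $h=e^{-\gamma t}\sinh(\delta_\gamma t)/\delta_\gamma$. Differentiating Eq. (2) gives
$$
\partial_tG=-4h,\qquad 
\partial_\gamma G=\frac{4e^{-\gamma t}}{\delta_\gamma^3}\big(\delta_\gamma t\cosh\delta_\gamma t-\sinh\delta_\gamma t\big).
$$
For $\gamma\ge2$, $\partial_\gamma G>0$ at all times. For $\gamma<2$, write $\delta_\gamma=i\mu$ with $0<\mu<2$. Then $\partial_\gamma G$ has the sign of $\sin\mu t-\mu t\cos\mu t$, whose first positive zero is at $\mu t=4.493\ldots>2t_*$.

Thus $G$ increases strictly with $\gamma$ for $t\le t_*$, and
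$$
\partial_\alpha\Lambda_c=-\operatorname{Cov}_{p_\alpha}(G,\ln\gamma)<0 .
$$
This proves row 6, and rows 7 and 8 for the known probe.

For unknown probes, the zeros of $\Lambda_c^2-\tilde\Lambda_c^2$ are therefore those of $\Lambda_c+\tilde\Lambda_c$, and the zeros of $\partial_\alpha\Lambda_c^2$ are those of $\Lambda_c$. Both are positive mixtures of the functions $G(\cdot,\gamma)$. Since $h>0$ on $(0,\pi/2]$, such a mixture decreases strictly there and has at most one zero. This proves row 7.

For row 8, we show that $\partial_th<0$ on $(\pi/4,t_*]$. If $\gamma=2\cosh\phi\ge2$, the only maximum of $h$ is at $t=\phi/(2\sinh\phi)\le1/2$. If $\gamma=2\cos\phi<2$, then $\mu=2\sin\phi$, and $\partial_th$ has the sign of $\sin(\phi-\mu t)$. On the interval in question,
$$
\phi<\tfrac\pi2\sin\phi<\mu t<4.5\sin\phi<\pi+\phi ,
$$
where the last step uses $\max_\phi(4.5\sin\phi-\phi)<3.05$. Hence $\partial_th<0$.

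Every positive mixture of the $G(\cdot,\gamma)$ is thus strictly decreasing on $(0,\pi/2]$ and strictly convex on $[\pi/4,t_*]$. It has at most two zeros in $(0,t_*]$, which proves row 8. ∎

## References

[1] H.-P. Breuer and F. Petruccione, *The Theory of Open Quantum Systems* (Oxford University Press, 2002).

[2] E. Paladino, Y. M. Galperin, G. Falci, and B. L. Altshuler, Rev. Mod. Phys. **86**, 361 (2014).

[3] C. Benedetti, F. Buscemi, P. Bordone, and M. G. A. Paris, *Quantum probes for the spectral properties of a classical environment*, arXiv:1311.4135.

[4] C. Benedetti, F. Salari Sehdaran, M. H. Zandi, and M. G. A. Paris, *Quantum probes for the cutoff frequency of Ohmic environments*, arXiv:1710.02432.

[5] S. Razavian and M. G. A. Paris, *Quantum metrology out of equilibrium*, arXiv:1808.07180.

[6] A. M. Palmieri, F. Bianchi, M. G. A. Paris, and C. Benedetti, *Multiclass classification of dephasing channels*, arXiv:2108.01571.

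[7] J. Barr, G. Zicari, A. Ferraro, and M. Paternostro, *Spectral density classification for environment spectroscopy*, arXiv:2308.00831.

[8] J. Barr, S. Mukherjee, A. Ferraro, M. Paternostro, and G. Zicari, *A machine learning based approach to the identification of spectral densities in quantum open systems*, arXiv:2507.13730.

[9] J. M. Scarpetta, J. H. Reina, and M. Hjorth-Jensen, *Machine learning non-Markovian two-level quantum noise spectroscopy*, arXiv:2506.06555.

[10] F. Peleteiro, J. V. S. K. Lima, P. M. Prado, F. F. Fanchini, and A. Norambuena, *Learning spectral density functions in open quantum systems*, arXiv:2602.24056.

[11] E. D. Sontag, *For differential equations with r parameters, 2r+1 experiments are enough for identification*, arXiv:math/0111135.

[12] S. Karlin and W. J. Studden, *Tchebycheff Systems: With Applications in Analysis and Statistics* (Interscience, 1966).

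[13] A. Kumar, *Bandlimited signal reconstruction from the distribution of unknown sampling locations*, arXiv:1303.1285.

[14] P. Haikka, T. H. Johnson, and S. Maniscalco, Phys. Rev. A **87**, 010103(R) (2013).

[15] G. Lugosi and S. Mendelson, Found. Comput. Math. **19**, 1145 (2019).

[16] R. Demkowicz-Dobrzański, J. Kołodyński, and M. Guţă, Nat. Commun. **3**, 1063 (2012).
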